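# Brane charges for the M-theory vacua: from AdS, via cohomology, to four algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct extensions of the superisometry algebras of $\mathrm{AdS}_7\times S^4$ and $\mathrm{AdS}_4\times S^7$ which contain all membrane and five-brane charges, admit the supergraviton multiplet, and cannot be undone by redefining generators. We also classify the irreducible multiplets of brane charges which give non-removable extensions. There are exactly four, and one of them adds precisely the 490 expected tensor charges to the bracket of two supercharges.

## 1. Introduction

In flat space, the spectrum of supersymmetric branes can be read off from the tensor charges in the anticommutator of supercharges. Fermionic partners of these charges may be added [1], but they are optional. Anti-de-Sitter space is more restrictive. As reviewed by Zamaklar [2], an acceptable algebra has to contain the charges of the known branes, and it has to admit the supergraviton multiplet.

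Meessen, Peeters and Zamaklar [3] studied purely bosonic extensions of $\mathrm{osp}^*(8|4)$. They found that the minimal ansatz, with 490 new charges, violates the Jacobi identities, and that in a larger solution the charges cannot be switched off. Peeters and Zamaklar [4] then showed that fermionic brane charges are necessary, but did not construct the algebra. Lee and Park [5] constructed the F1/D1 extension of $\mathrm{su}(2,2|4)$, in which the brane charges form a supercommuting multiplet. The maximal algebra $\mathrm{osp}(1|32)$ of [6] is simple, so its charges cannot be switched off either.

Mathematically, the problem is one of second cohomology. Su and Zhang computed this for the irreducible modules of $\mathrm{sl}(m|n)$, $\mathrm{osp}(2|2n)$ and $\mathrm{osp}(k|2)$ [7,8]. For general orthosymplectic algebras, projective modules and first extension groups have been studied in [9,10,11]. To our knowledge, the second cohomology of $\mathrm{osp}(8|4)$ has not been determined.

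Here we solve the problem for $\mathfrak g=\mathrm{osp}(8|4)$ and its two M-theory real forms. The supercharges transform in the $(\mathbf 8,\mathbf 4)$ of $\mathfrak g_0=\mathrm{so}(8)\oplus\mathrm{sp}(4)$, so their most general bracket is

$$
\{Q_{ai},Q_{bj}\}=\Omega_{ij}M_{ab}+\eta_{ab}M_{ij}+Z_{[ab][ij]}+Y_{(ab)(ij)} . \tag{1}
$$

The first two terms are those of $\mathfrak g$, while

$$
Z\in(\mathbf{28},\mathbf 5)\oplus(\mathbf{28},\mathbf 1),\qquad Y\in(\mathbf{35},\mathbf{10})\oplus(\mathbf 1,\mathbf{10}).
$$

For $\mathrm{AdS}_7\times S^4$, the $(\mathbf{28},\mathbf 5)$ and the $(\mathbf{35},\mathbf{10})$ contain the string and three-brane charges of the boundary $(2,0)$ algebra. These describe intersections with M2- and M5-branes [12].

**Theorem 1.** *There is an explicit finite-dimensional extension of $\mathfrak g$ by an abelian ideal in which all 528 charges $Z,Y$ are linearly independent. Neither $Z$ nor $Y$ can be removed by a redefinition of generators.*

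**Theorem 2.** *Let $L$ be a finite-dimensional irreducible $\mathfrak g$-module. Then $H^2(\mathfrak g,L)$ is one-dimensional for the four modules below and vanishes for all others.*

| module | highest weight | charges in (1) |
|---|---|---|
| $L_{03}$ | $(3,1,0,0;\,4,0)$ | $Y=0$; the $(\mathbf{28},\mathbf 5)$ is non-zero |
| $L_{05}$ | $(5,1,0,0;\,6,0)$ | exactly the $(\mathbf{35},\mathbf{10})$ |
| $L_{13}$ | $(3,2,1,0;\,4,2)$ | $Z\ne0$ and $Y\ne0$ |
| $L_{24}$ | $(4,3,1,0;\,5,3)$ | exactly the $(\mathbf{28},\mathbf 5)\oplus(\mathbf{35},\mathbf{10})$ |

The weight conventions are those of Section 4.2. The last line shows that the minimal ansatz of [3] becomes consistent once the right fermionic charges are included.

We first explain what it means to remove a charge. We then prove Theorem 1 with oscillators and take its flat and pp-wave limits. In the last part we prove Theorem 2 with characters.

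## 2. The cohomological approach

We work over $\mathbb C$ and return to reality conditions after each construction. Write $\mathfrak g_1=V\otimes W$, with $\dim V=8$ and $\dim W=4$.

A *brane extension* is a finite-dimensional Lie superalgebra $\hat{\mathfrak g}$ with an ideal $\mathfrak m$ of brane charges such that $\hat{\mathfrak g}/\mathfrak m=\mathfrak g$. Every multiplet of $\mathfrak g$, including the supergraviton, is then a multiplet of $\hat{\mathfrak g}$ with vanishing brane charges. Following [5] we take $\mathfrak m$ to be abelian, so that it is a $\mathfrak g$-module. This assumption is relaxed at the end of Section 4.

By Levi's theorem $\mathfrak g_0$ lifts to a subalgebra of $\hat{\mathfrak g}$, and by complete reducibility the supercharges $Q_\xi$, $\xi\in\mathfrak g_1$, lift covariantly. The only bracket of $\mathfrak g$ that changes is therefore (1). Its new term is a $\mathfrak g_0$-covariant quadratic map $c=Z+Y$ from $\mathfrak g_1$ to $\mathfrak m$. All Jacobi identities follow from covariance and the module structure, except the one with three supercharges, which reads

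$$
Q_\xi\,c(\xi)=0 . \tag{2}
$$

The two physical requirements are not yet enough to make the problem meaningful. One could start from the semidirect sum $\mathfrak g\ltimes\mathfrak m$ and shift $Q_\xi\to Q_\xi+b(\xi)$, with $b:\mathfrak g_1\to\mathfrak m$ covariant. This produces the "brane charge" $c(\xi)=2Q_\xi b(\xi)$ by a mere change of basis. We call such charges *removable*. Any two lifts of $\mathfrak g_0$ are conjugate, so the charges are removable exactly when the extension splits.

Non-removable charges are thus classified by the second cohomology of the complex

$$
C^k=\mathrm{Hom}_{\mathfrak g_0}(S^k\mathfrak g_1,\mathfrak m),\qquad (df)(\xi)=Q_\xi f(\xi). \tag{3}
$$

Its cohomology $H^k(\mathfrak m)$ equals $\mathrm{Ext}^k(\mathbb C,\mathfrak m)$ in the category of finite-dimensional modules [13], and $H^2(\mathfrak m)=H^2(\mathfrak g,\mathfrak m)$. We fix the statistics of all modules by taking the spinors of $\mathrm{sp}(4)=\mathrm{so}(5)$ to be fermionic.

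## 3. The oscillator approach

### 3.1 From oscillators to brane charges

Take commuting variables $x^a,y_i$ and anticommuting variables $\theta^i,\psi_a$, with $a=1,\dots,8$ and $i=1,\dots,4$. The algebra $\mathfrak g$ acts on polynomials through $Q_\xi=Q^+_\xi+Q^-_\xi$, where

$$
Q^+_\xi=\xi^i_a\,(x^a\partial_{\theta^i}-y_i\partial_{\psi_a}),\qquad
Q^-_\xi=\eta^{ab}\xi^j_b\Omega_{ji}\,(\theta^i\partial_{x^a}+\psi_a\partial_{y_i}).
$$

On $(x,\theta)$ this is the defining representation, which preserves $\eta_{ab}x^ax^b-\Omega_{ij}\theta^i\theta^j$. On $(\psi,y)$ it is the dual representation with reversed statistics. The operators

$$
\mu=x^a\psi_a+\theta^iy_i,\qquad \Delta=\partial_{x^a}\partial_{\psi_a}-\partial_{\theta^i}\partial_{y_i}
$$

square to zero and anticommute with $Q^\pm_\xi$. They are the Koszul differentials familiar from the construction of the Berezinian [14].

Let $K_q$ be the finite-dimensional module of polynomials of degree $q$ in $(x,\theta)$ and degree $q+4$ in $(\psi,y)$. Define

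$$
\omega=\theta^1\cdots\theta^4\,\psi_1\cdots\psi_8\in K_4,\qquad
A=\xi^i_a\,\partial_{\psi_a}\partial_{\theta^i},\qquad B=\xi^i_a\,x^ay_i .
$$

The brane charges are

$$
Z(\xi)=A^2\omega\ \in K_2/\mu K_1,\qquad Y(\xi)=B^2\omega\ \in K_6/\Delta K_7 . \tag{4}
$$

We take $\mathfrak m=\mathfrak m_Z\oplus\mathfrak m_Y$, where the summands are the submodules generated by these charges. The fermionic brane charges, and all their brackets, are obtained by applying the differential operators $Q_\xi$.

To verify (2), note that

$$
[\mu,A]=Q^+_\xi,\qquad[\Delta,B]=-Q^+_\xi,\qquad [Q^+_\xi,A]=[Q^+_\xi,B]=0,\qquad \mu\omega=\Delta\omega=0 .
$$

The operator $Q^-_\xi$ kills $A^2\omega$, which contains no $x$ or $y$. It also kills $B^2\omega$, which contains every anticommuting variable. Hence

$$
Q_\xi A^2\omega=\tfrac13\,\mu A^3\omega,\qquad Q_\xi B^2\omega=-\tfrac13\,\Delta B^3\omega ,
$$

and both expressions vanish in the quotients (4).

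The 168 components of $Z$ are independent, because every monomial in the image of $\mu$ contains an $x$ or a $y$. The 360 components of $Y$ are independent, because no monomial in the image of $\Delta$ is divisible by $\omega$.

So far the construction makes equal sense for $\mathrm{sl}(8|4)$, whose second cohomology was studied in [7]. What has to be shown is that the charges cannot be removed within $\mathrm{osp}(8|4)$. In the spirit of [15], we test this on a single supercharge with $\{\xi,\xi\}=0$ in $\mathfrak g$. If $c(\xi)\notin Q_\xi\mathfrak m$, then no lift of $\xi$ squares to zero, and the extension cannot split.

Choose bases with $\eta^{13}=\eta^{24}=\Omega_{13}=\Omega_{24}=1$ and $\eta^{aa}=1$ for $a\ge5$, the other independent entries being zero. For $k=1,\dots,4$, without summation, put

$$
A_k=\partial_{\psi_k}\partial_{\theta^k},\quad D_k=\partial_{x^k}\partial_{y_k},\quad G_k=\partial_{x^k}\partial_{\psi_k},\quad \Delta_k=G_k-\partial_{\theta^k}\partial_{y_k},
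$$

$$
Q_k^+=x^k\partial_{\theta^k}-y_k\partial_{\psi_k},\qquad Q_k^-=\theta^k\partial_{x^k}+\psi_k\partial_{y_k}.
$$

These operators satisfy $[A_k,Q_k^+]=[D_k,Q_k^-]=0$ and

$$
[A_k,Q_k^-]=\Delta_k,\quad [D_k,Q_k^+]=-\Delta_k,\quad [A_k,\mu]=-Q_k^+,\quad [D_k,\mu]=Q_k^- . \tag{5}
$$

*The charge $Z$.* Take $\xi^1_1=\xi^2_2=1$ with the other components zero, so that $Q_\xi=Q_1^++Q_2^++Q_3^-+Q_4^-$. Let $\epsilon$ be the functional that extracts the coefficient of the monomial $\psi_5\psi_6\psi_7\psi_8$. It kills the images of $\mu$, of every $Q_k^\pm$, and of the terms of $\Delta$ with $a\ge5$. Set

$$
h=A_3+A_4-D_1-D_2,\qquad \phi=\epsilon\, h^2 .
$$

From (5) we obtain

$$
\phi\,Q_\xi=2\epsilon\,h\,\Delta,\qquad
\phi\,\mu=-2\epsilon\,(Q_1^-+Q_2^-+Q_3^++Q_4^+)\,h=0 .
$$

Since $\Delta$ kills all components of $Z$, every element of $\mathfrak m_Z$ has a representative killed by $\Delta$. Therefore $\phi$ vanishes on $Q_\xi\mathfrak m_Z$. However,

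$$
\phi(Z(\xi))=4\epsilon A_1A_2A_3A_4\,\omega=\pm4 .
$$

*The charge $Y$.* Now take only $\xi^1_1=1$, so that $Q_\xi=Q_1^++Q_3^-$. Let $\epsilon'$ extract the coefficient of the monomial obtained from $\omega$ by deleting $\theta^1,\theta^3,\psi_1,\psi_3$. Set

$$
\chi=3D_1G_1A_3-D_1^2G_1,\qquad \phi'=\epsilon'\chi\,\Delta=\epsilon'\chi\,(\Delta_1+\Delta_3).
$$

Clearly $\phi'\Delta=0$. The relation $\{D_1^nG_1,Q_1^+\}=(n+1)D_1^nA_1$ gives

$$
\{\chi,Q_\xi\}=3D_1G_1\Delta_3+6D_1A_1A_3-3D_1^2A_1 .
$$

Its product with $\Delta_1+\Delta_3$ vanishes, because $A_k\Delta_k=\Delta_k^2=0$ and $G_1\Delta_1=-A_1D_1$. As $\epsilon'Q_\xi=0$, it follows that $\phi'Q_\xi=0$. However,

$$
\phi'(Y(\xi))=-3\epsilon' D_1^2A_1A_3\,(x^1y_1)^2\omega=\pm12 .
$$

This proves Theorem 1.

For $\mathrm{osp}(8|4;\mathbb R)$ the construction (4) is manifestly real. For $\mathrm{osp}^*(8|4)$, the quaternionic structures of $V$ and $W$ define an antilinear automorphism of the polynomial ring. It preserves $\mu$ and $\Delta$, and it fixes $\omega$ after a choice of phase. It squares to one on $K_q$, since the total degree is even. The extension therefore exists for both real forms.

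### 3.2 From AdS to flat space and pp-waves

The usual contractions of $\mathfrak g$ extend to the algebra just constructed. A contraction assigns a scaling weight to each generator of $\mathfrak g$. Let $\hat{\mathfrak g}_{\le k}$ be spanned by the lifted generators and their nested brackets of total weight at most $k$. These generate $\hat{\mathfrak g}$, so

$$
\bigoplus_k\hat{\mathfrak g}_{\le k}/\hat{\mathfrak g}_{\le k-1}
$$

is an extension of the contracted algebra by an abelian ideal of dimension $\dim\mathfrak m$.

For the flat limit, the Lorentz generators, supercharges and translations have weights 0, 1 and 2. No brane charge has weight below 2, so all 528 charges remain in (1). As in [3], they can be arranged into an eleven-dimensional two-form, a five-form, and a one-form which accompanies the momentum.

For the Penrose limit [16], write

$$
\mathfrak g=\mathfrak g^{(-1)}\oplus\big(\mathrm{sl}(4|2)\oplus\mathbb CN\big)\oplus\mathfrak g^{(+1)},
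$$

where the superscript is the eigenvalue of $N$. The weights are 0 on $\mathrm{sl}(4|2)$, 1 on $\mathfrak g^{(\pm1)}$ and 2 on $N$. The subalgebra $\mathrm{sl}(4|2)$ contains the 16 dynamical supercharges, and each of $\mathfrak g^{(\pm1)}$ contains 8 kinematical ones.

The eigenvalues of $N$ on $\hat{\mathfrak g}_{\le k}$ are at most $k$ in modulus. Hence all charges in (1) survive, except possibly the 64 in the bracket of two kinematical supercharges with opposite $N$. This leaves at least 464 independent charges.

The weight-zero subalgebra is unchanged by the limit, and the bases can be chosen so that both test supercharges of Section 3.1 lie in $\mathrm{sl}(4|2)$. Thus $Z$ and $Y$ remain non-removable in the pp-wave. By comparison, without fermionic brane charges the pp-wave has no maximal algebra in the sense of [6].

## 4. The character approach

The proof of Theorem 2 has three steps. The Jacobi identity restricts the multiplets in which only one of $Z$ and $Y$ appears. Characters then leave four candidates. Finally, a projective resolution shows that all four occur.

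### 4.1 From the Jacobi identity to hooks

Call a solution of (2) *pure* if $Z=0$ or $Y=0$. We need the following three facts.

**(a)** *In a module generated by a pure solution, every $\mathrm{so}(8)$ highest weight has second entry at most 1.*

Filter the module by the number of supercharges acting on $c$. Each graded piece is the image of a map

$$
T(\xi_1,\dots,\xi_n)=Q_{\xi_n}\cdots Q_{\xi_3}\,c(\xi_1,\xi_2),
$$

which is antisymmetric in $\xi_3,\dots,\xi_n$. Let $s_{tr}$ exchange the $V$ indices in slots $t$ and $r$, and let $s'_{tr}$ exchange the $W$ indices. Purity says that $s_{12}T=s'_{12}T=\kappa T$, with $\kappa=1$ for $Y$ and $\kappa=-1$ for $Z$. Antisymmetry gives $(s_{tr}+s'_{tr})T=0$ for $3\le t<r$. The Jacobi identity gives

$$
(1+s_{1r}s'_{1r}+s_{2r}s'_{2r})\,T=0\qquad(r\ge3). \tag{6}
$$

Multiplying (6) by $s_{1r}$, and using $s_{1r}s_{2r}=s_{2r}s_{12}$, we get

$$
(s_{1r}+s'_{1r})T=-\kappa\, s_{2r}s'_{2r}T .
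$$

Add the same equation with 1 and 2 exchanged, and use (6) again. In terms of the Jucys–Murphy elements $J_r=\sum_{t<r}s_{tr}$ and $J'_r=\sum_{t<r}s'_{tr}$, the result is

$$
J_2T=J'_2T=\kappa T,\qquad (J_r+J'_r)\,T=\kappa T\quad(r\ge3). \tag{7}
$$

The joint eigenspaces of these operators are labelled by pairs of standard Young tableaux. The eigenvalue of $J_r$ or $J'_r$ is the content (column minus row) of box $r$ in the corresponding tableau [17].

Suppose that a pair occurring in $T$ does not consist of two hooks. Let $r$ be the first step at which either tableau acquires the box $(2,2)$, whose content is zero. By (7), the other tableau acquires a second box of content $\kappa$ at that step. This box is $(2,3)$ or $(3,2)$, and neither can be added before $(2,2)$. This is a contradiction.

Only hook-shaped tensors of $V$ therefore occur. They lie in products $S^kV\otimes\Lambda^lV$, whose $\mathrm{so}(8)$ highest weights have second entry at most 1.

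**(b)** *A solution with only a $(\mathbf{28},\mathbf 1)$ component vanishes.*

Let $Z_{abij}=z_{ab}\Omega_{ij}$, and consider (7) with $n=3$. Each symmetry type of the three $V$ indices is paired with a single symmetry type of the three $W$ indices. But for $w\neq0$, the tensor $\Omega_{ij}w_k$ has both a non-zero antisymmetric part and a non-zero mixed part. Hence $Qz=0$. Then $z$ is invariant under $\mathfrak g_0$, so it vanishes.

**(c)** *If the $(\mathbf{35},\mathbf{10})$ component vanishes, then $Y$ generates a module whose $\mathrm{sp}(4)$ weights have first entry at most 2.*

Let $Y_{abij}=\eta_{ab}y_{ij}$, and put $\xi=v\otimes w$ in (2). Since $Z(v\otimes w)=0$, we find $Q_{v\otimes w}\,y(w,w)=0$ for non-null $v$, and hence for all $v$. Take $w$ of highest weight. Then $y(w,w)$ is killed by all root vectors which raise the first $\mathrm{sp}(4)$ entry, and the claim follows from the Poincaré–Birkhoff–Witt theorem.

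### 4.2 From characters to four candidates

We write weights as $(\varepsilon_1,\dots,\varepsilon_4;\delta_1,\delta_2)$ components, and use the simple roots

$$
\varepsilon_1-\varepsilon_2,\quad \varepsilon_2-\delta_1,\quad \delta_1-\varepsilon_3,\quad \varepsilon_3-\delta_2,\quad \delta_2\pm\varepsilon_4 .
$$

Only modules in the block of the trivial module can have cohomology. The irreducible modules in this block are $L_{00}=\mathbb C$ and those with highest weights

$$
L_{0r}:\ (r,1,0,0;\,r+1,0)\quad(r\ge1),\qquad
L_{pq}:\ (q,p+1,1,0;\,q+1,p+1)\quad(1\le p<q).
$$

Let $P_{pq}$ be the projective cover of $L_{pq}$. Denote irreducible characters of $\mathrm{so}(8)$ by $[\,\cdot\,]$ and those of $\mathrm{sp}(4)$ by $\langle\,\cdot\,\rangle$. For $1\le p<q$ the Euler characters are

$$
E_{pq}=R\cdot[q-2,p-1]\cdot\langle q-1,p\rangle,\qquad
R=\prod_{a=1}^4\prod_{j=1}^2\big(e^{\varepsilon_a}+e^{-\varepsilon_a}+e^{\delta_j}+e^{-\delta_j}\big). \tag{8}
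$$

We use the following result of Gruson and Serganova ([9], Theorem 1 and Section 8), specialised to this block. With commuting symbols $e_j$ and the rule $e_pe_q=E_{pq}$, the characters of the projective covers are

$$
\begin{aligned}
P_{00}&=(e_2-e_1)(e_4-e_3), & P_{0r}&=(e_2-e_1)(e_r+e_{r+1})\quad(r\ge3),\\
P_{01}&=(e_2+e_1)(e_4-e_3), & P_{p,p+1}&=(e_p+e_{p+3})(e_{p+1}+e_{p+2})\quad(p\ge1),\\
P_{02}&=(e_4-e_1)(e_2+e_3), & P_{pq}&=(e_p+e_{p+1})(e_q+e_{q+1})\quad(p\ge1,\ q\ge p+2).
\end{aligned} \tag{9}
$$

*Moreover, the coefficient of $L$ in $E_{pq}$ equals the coefficient of $E_{pq}$ in the projective cover of $L$.* In the language of [9], $e_j$ is a cross at position $j+1$ and each bracket is a cap.

This reciprocity gives

$$
\begin{aligned}
E_{12}&=L_{12}-L_{02},\\
E_{13}&=L_{00}-L_{01}+L_{12}-L_{02}+L_{13}-L_{03},\\
E_{23}&=L_{13}+L_{03}+L_{23}-L_{00}-L_{01},\\
P_{00}&=4L_{00}+2L_{12}+2L_{04}+L_{24},\\
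P_{01}&=4L_{01}+2L_{02}+2L_{14}+L_{24}.
\end{aligned} \tag{10}
$$

We next count the six $\mathfrak g_0$-representations which enter $C^0$, $C^1$ and $C^2$. Put $u_a=e^{\varepsilon_a}+e^{-\varepsilon_a}$ and $v_j=e^{\delta_j}+e^{-\delta_j}$. Up to sign, $R$ times the Vandermonde determinants of the $u_a$ and of the $v_j$ is the Vandermonde determinant of the six variables $u_a,-v_j$. Its Laplace expansion and Weyl's formula give $R=\sum_\nu[\nu]\,r_\nu$, with the following coefficients.

| $\nu$ | $r_\nu$ | $\nu$ | $r_\nu$ |
|---|---|---|---|
| 0 | ⟨44⟩−⟨42⟩+⟨33⟩+⟨22⟩ | 2111 | ⟨30⟩−⟨10⟩ |
| 1 | ⟨43⟩−⟨41⟩+⟨21⟩ | 22 | ⟨22⟩−⟨20⟩+⟨11⟩+⟨00⟩ |
| 11 | ⟨42⟩−⟨40⟩−⟨22⟩+⟨20⟩ | 221 | ⟨21⟩ |
| 111 | ⟨41⟩−⟨21⟩ | 2211 | ⟨20⟩−⟨00⟩ |
| 1111 | ⟨40⟩−⟨20⟩ | 222 | ⟨11⟩+⟨00⟩ |
| 2 | ⟨33⟩−⟨31⟩+⟨22⟩+⟨11⟩ | 2221 | ⟨10⟩ |
| 21 | ⟨32⟩−⟨30⟩+⟨10⟩ | 2222 | ⟨00⟩ |
| 211 | ⟨31⟩−⟨11⟩ | | |

A four-row diagram stands for the sum of both chiralities. The dimensions add up to $2^{16}$, as they must.

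The multiplicity of a representation $\tau$ in $E_{pq}$ is the scalar product of $R$ with $\tau\cdot[q-2,p-1]\cdot\langle q-1,p\rangle$. Only $\mathrm{so}(8)$ diagrams with at most two columns contribute. For example, for the $(\mathbf{28},\mathbf 5)$ in $E_{24}$ we need

$$
[21][11]\supset[1]+[111]+2[21]+[2111]+[221],\qquad
\langle32\rangle\langle11\rangle=\langle43\rangle+\langle41\rangle+\langle32\rangle+\langle21\rangle ,
$$

and the multiplicity is $1+0+2+0+1=4$. The same rule gives the first six rows below. The last two follow from (9).

| | (1,1) | (8,4) | (28,1) | (1,10) | (28,5) | (35,10) |
|---|---|---|---|---|---|---|
| $E_{12}$ | 0 | 1 | 0 | 0 | 0 | 0 |
| $E_{13}$ | 1 | 2 | 0 | 1 | 1 | 2 |
| $E_{14}$ | −1 | 0 | 0 | 1 | 1 | 3 |
| $E_{23}$ | −1 | 1 | 2 | 1 | 3 | 2 |
| $E_{24}$ | 1 | 3 | 2 | 1 | 4 | 4 |
| $E_{26}$ | 0 | 0 | 0 | 0 | 0 | 1 |
| $P_{00}$ | 4 | 4 | 0 | 0 | 1 | 1 |
| $P_{01}$ | 0 | 0 | 0 | 0 | 1 | 3 |

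Multiplicities in irreducible modules are non-negative integers. The equations for $P_{00}$, $P_{01}$ and $E_{12}$ in (10) then fix the first five rows of the next table. Those for $E_{13}$ and $E_{23}$ fix the remaining rows up to $\alpha,\beta\in\{0,1\}$.

| | (1,1) | (8,4) | (28,1) | (1,10) | (28,5) | (35,10) |
|---|---|---|---|---|---|---|
| $L_{00}$ | 1 | 0 | 0 | 0 | 0 | 0 |
| $L_{01},L_{02}$ | 0 | 0 | 0 | 0 | 0 | 0 |
| $L_{12},L_{04}$ | 0 | 1 | 0 | 0 | 0 | 0 |
| $L_{14}$ | 0 | 0 | 0 | 0 | 0 | 1 |
| $L_{24}$ | 0 | 0 | 0 | 0 | 1 | 1 |
| $L_{03}$ | 0 | 0 | $\alpha$ | 0 | $\beta$ | 0 |
| $L_{13}$ | 0 | 1 | $\alpha$ | 1 | $1+\beta$ | 2 |
| $L_{23}$ | 0 | 0 | $2-2\alpha$ | 0 | $2-2\beta$ | 0 |

We can now bound $h_{pq}=\dim H^2(L_{pq})$. By (a), a module $L_{pq}$ with $p\ge1$ admits no non-zero pure solution.

- The modules $L_{00}$, $L_{01}$, $L_{02}$, $L_{12}$ and $L_{04}$ have $C^2=0$.
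- In $L_{14}$ and $L_{23}$ every solution would be pure, so $h_{14}=h_{23}=0$.
- In $L_{24}$ a solution is determined by either of its two components, so $h_{24}\le1$.
- In $L_{03}$ a solution is determined by its $(\mathbf{28},\mathbf 5)$ component, by (b). Hence $h_{03}\le1$.
- In $L_{13}$ a solution without a $(\mathbf{35},\mathbf{10})$ component has $Y=0$ by (c), and then vanishes by (a). The space of solutions thus has dimension at most two. Since $L_{13}$ does not occur in $P_{00}$, we have $H^1(L_{13})=0$, so its $(\mathbf 8,\mathbf 4)$ produces a non-zero removable solution. Hence $h_{13}\le1$.

For any module $L$ outside the table, pick the larger index in each bracket of (9). This shows that $L$ occurs in some $E_{pq}$ with $p\ge2$ and $q\ge6$. All coefficients of this $E_{pq}$ are non-negative, because the minus signs in (9) affect only $E_{1q}$ and $E_{23}$.

Now $[q-2,p-1]$ has at least four columns, while the diagrams in $R$ have at most two. Of our six representations, only the $(\mathbf{35},\mathbf{10})$ can therefore occur in $E_{pq}$, and only if $q=6$. Any solution is then pure, so (a) forces $L=L_{0r}$, and $q=6$ means $r=5$. The row $E_{26}$ gives $h_{05}\le1$.

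### 4.3 From four candidates to four algebras

All four bounds are attained. To see this, consider the minimal projective resolution

$$
\cdots\to P^{(2)}\to P^{(1)}\to P_{00}\to\mathbb C\to0 ,
$$

in which $P^{(k)}$ contains $P_{pq}$ exactly $\dim H^k(L_{pq})$ times. For $L_{12}$ and $L_{04}$ the last table shows that $C^0=C^2=0$ and $\dim C^1=1$. Hence $P^{(1)}$ contains $P_{12}\oplus P_{04}$. Exactness then implies, for every irreducible $L$,

$$
\sum h_{pq}\,[P_{pq}:L]\ \ge\ [P_{12}:L]+[P_{04}:L]-[P_{00}:L], \tag{11}
$$

where the sum runs over the four candidates.

By reciprocity, $[P_{pq}:L_{rs}]$ is the scalar product of the expressions (9) for $P_{pq}$ and $P_{rs}$, with the $E$'s taken to be orthonormal. The values we need are as follows.

| $L$ | $P_{24}$ | $P_{13}$ | $P_{03}$ | $P_{05}$ | $P_{12}$ | $P_{04}$ | $P_{00}$ |
|---|---|---|---|---|---|---|---|
| $L_{34}$ | 2 | 0 | 0 | 0 | 1 | 0 | 0 |
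| $L_{13}$ | 1 | 4 | 0 | 0 | 2 | 0 | 0 |
| $L_{03}$ | 1 | 0 | 4 | 0 | 0 | 2 | 0 |
| $L_{05}$ | 1 | 0 | 0 | 4 | 0 | 2 | 0 |

The inequalities (11) become

$$
2h_{24}\ge1,\qquad h_{24}+4h_{13}\ge2,\qquad h_{24}+4h_{03}\ge2,\qquad h_{24}+4h_{05}\ge2 .
$$

Each of the four numbers is at most one, so all are equal to one. The charge content in Theorem 2 follows from the multiplicities together with (a) and (b). This completes the proof.

The algebra based on $L_{24}$ is particularly rigid. Both tensor charges must appear in (1), and the multiplet contains no charge in the adjoint of $\mathfrak g_0$. It also contains no $(\mathbf 8,\mathbf 4)$, so the supercharges admit no covariant shift at all. The brane-charge term in (1) is therefore unique up to an overall normalisation.

All four algebras exist for both real forms. The four modules are distinguished by their multiplicities of the six representations, so each is self-conjugate and has an antilinear intertwiner $\mathcal C$. The scalar $\mathcal C^2$ is also the square of the induced antilinear map on $H^2$. Since $H^2$ is one-dimensional, this scalar is positive. We can thus normalise $\mathcal C^2=1$ and choose a real solution of (2).

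The classification also constrains algebras in which the brane charges do not commute. *Every non-split brane extension with a solvable ideal has a subalgebra which maps onto one of the four algebras.* Indeed, take a subalgebra of smallest dimension which still maps onto $\mathfrak g$. The kernel $I$ of this map is non-zero and solvable, so $I/[I,I]$ has an irreducible quotient $L$. The resulting extension by $L$ cannot split, since a splitting would give a smaller subalgebra. Theorem 2 then applies.

These results concern the algebras, and one limitation on their representations should be kept in mind. In a unitary representation, a Hermitian fermionic charge in an abelian ideal squares to zero and hence vanishes. By the argument of [4], the tensor charges then vanish too. As for the algebra of [5], multiplets with non-zero brane charges, such as the adjoint, are therefore non-unitary. We have not determined which of the four multiplets are realised by the surface terms of a given world-volume theory.
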